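# Multiclass omniprediction by induction on the number of classes

Claude

*Autonomous unpublished manuscript*

## Abstract

Hu, Tian and Yang proved that $k\cdot O(1/\varepsilon)^{k+1}$ examples suffice to compute an $\varepsilon$-omnipredictor for $k$-class generalized linear models, both online and from i.i.d. samples. We give a short, self-contained proof of their theorem, including its confidence and running-time bounds.

Earlier approaches choose each forecast by solving a zero-sum game, using linear programming, the ellipsoid method or an inner no-regret algorithm. We show that the sign-change rule of binary calibration, applied one class at a time, gives an explicit and exact solution. The rest of the algorithm is a running sum of residuals, and its only parameter is a grid size.

## 1. The theorem

Features are vectors $x\in\mathbb R^d$ with $\|x\|_2\le1$. Labels are basis vectors $y\in\{e_1,\dots,e_k\}$, and forecasts lie in the probability simplex $\Delta_k$. For matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ denote the Frobenius inner product and norm.

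As in [HTY, Section 5], actions lie in $[-1,1]^k$. A *generalized linear loss* and its *best response* are
$$
\ell(a,y)=\omega(a)-\langle a,y\rangle,\qquad
a_\ell(p)\in\operatorname*{argmin}_{a\in[-1,1]^k}\ \bigl(\omega(a)-\langle a,p\rangle\bigr).
$$
Ties are broken by any fixed rule. We allow every $\omega$ for which the minima exist, which includes the convex functions of [HTY]. A *comparator* is a map $x\mapsto Cx$, where each row of $C\in\mathbb R^{k\times d}$ has Euclidean norm at most $1$. The *excess loss* of a forecast $p$ on an example $(x,y)$ is
$$
\ell(a_\ell(p),y)-\ell(Cx,y).
$$

**Online setting.** In round $t$ we see $x_t$, draw a forecast $p_t$, and then see $y_t$. The example $(x_t,y_t)$ may depend on the entire past, but not on the current draw. The sequence $p_1,\dots,p_T$ is an *$\varepsilon$-omnipredictor* if its average excess loss is at most $\varepsilon$ for all $\ell$ and $C$ simultaneously.

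**Statistical setting.** We receive $T$ independent examples from a distribution $\mathcal D$ and, as in [HTY], return a randomized predictor. It is an *$\varepsilon$-omnipredictor* if its expected excess loss on a fresh example is at most $\varepsilon$ for all $\ell$ and $C$.

Running time counts arithmetic operations, comparisons and uniform random draws.

> **Theorem 1.** Let $k\ge2$, let $\varepsilon,\delta\in(0,1)$, and let
> $$T\ \ge\ T_0:=\Bigl\lceil \frac{784\,k}{\varepsilon^2}\Bigl((25/\varepsilon)^{k-1}+\ln\frac4\delta\Bigr)\Bigr\rceil .$$
> In either setting, the algorithm of Section 4 produces an $\varepsilon$-omnipredictor with probability at least $1-\delta$. Processing one example takes time $O\bigl(dk+k^2(25/\varepsilon)^{k-1}\bigr)$. So does one evaluation of the statistical predictor.

At $T=T_0$, the number of examples is
$$k\bigl(O(1/\varepsilon)^{k+1}+O(\varepsilon^{-2}\log(1/\delta))\bigr),$$
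and the total time is $O(dkT)+O(1/\varepsilon)^{2k}\,\mathrm{poly}(k,\log(1/\delta))$. Thus Theorem 1 gives every part of the main theorem of [HTY], which is their Theorem 1, stated formally as their Theorem 5. The exponent in the evaluation time is $k-1$, in place of their $k+1$.

## 2. Previous proofs and what is new

Omniprediction was introduced in [GKRSW]. Near-optimal binary algorithms are due to Okoroafor, Kleinberg and Kim [OKK]. Multiclass results for finite comparator families appear in [NRRX, LRS]. We know two routes to Theorem 1.

**The original proof** [HTY] develops a simultaneous version of Blackwell approachability. It runs projected-gradient learners for calibration and for multiaccuracy, and combines them by multiplicative weights. A suitable forecast distribution exists by the minimax theorem and is computed by a fast linear programming solver.

**The shortest later route** that we know comes from the general results of Farina and Perdomo. They keep a no-regret learner [FP2] or a kernel sum of residuals [FP1]. In each round this defines a vector field $f$, and they solve an *expected variational inequality* (EVI): find a random $p$ such that $\mathbb E\langle f(p),y-p\rangle$ is small for every $y$. Theorem 1 then follows by adding a net, a rounding map and a concentration argument.

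Their reduction is short, but it calls an approximate EVI solver. One choice is the ellipsoid-based solver of [Z+]. The other is an inner no-regret algorithm, run for order $\varepsilon^{-2}$ iterations in every round. The second choice meets the total time bound above for $k\ge3$, but not for $k=2$. As [FP2] observes, both are algorithmic forms of the minimax theorem.

**Our contribution is to remove the solver.** Lemma 2 constructs the forecast distribution by a three-case induction. The same lemma supplies the grid and the rounding, and its inequality has no error term.

| | [HTY] | EVI route | This paper |
|---|---|---|---|
| Within a round | minimax theorem and LP solver | ellipsoid method or inner no-regret loop | sign changes |
| Across rounds | three online learners | one learner or a running sum | a running sum |
| Parameters besides the grid | LP accuracy, three step sizes | solver accuracy, any step sizes | none |

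For two classes, our construction is essentially Foster's rule [Fos]; see also [ABH, FH, OKK]. To our knowledge, the extension to more classes is new. The multiclass forecaster of Mannor and Stoltz [MS] solves a linear program in each round. Perchet [Per, §3.1.2] remarks that "the binary search trick does not extend", and [HTY, §1.1] say it is unclear how to generalize the binary rule. The existence assertion in Lemma 2 is a variant of Foster and Hart's forecast hedging [FH]. What is new is its direct proof and construction.

The remaining steps use known ideas. The sum-of-squares argument is Blackwell's [Bla], in the form used in defensive forecasting [VTS, DHIPT, FP1]. The passage from residuals to losses is from [GHKRW]. We prove everything we use, including one standard concentration inequality.

## 3. Hedging one class at a time

For integers $k\ge1$ and $n\ge0$, let
$$
G_{k,n}=\{s\in\mathbb Z_{\ge0}^k:\ s_1+\dots+s_k=n\},\qquad m=n+k-1 .
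$$
Call a pair $(s,q)\in G_{k,n}\times\Delta_k$ *admissible* if $s\le mq$ coordinatewise. We will announce the grid point $s/n$, but measure residuals from the nearby point $q$.

> **Lemma 2.** For every $f:G_{k,n}\to\mathbb R^k$ there is a distribution on at most $|G_{k,n}|$ admissible pairs $(s,q)$ such that
> $$\mathbb E\,\langle f(s),e_i-q\rangle\le0\qquad(i=1,\dots,k).$$
> Given the values of $f$, it can be computed in time $O(k^2|G_{k,n}|)$.

We call the distribution constructed below the *hedge* of $f$.

**Proof.** For $k=1$, take $s=n$ and $q=1$.

Let $k\ge2$. For $j=0,\dots,n$, the slice $\{s:s_k=j\}$ is a copy of $G_{k-1,n-j}$. Apply the induction hypothesis on this slice to the first $k-1$ coordinates of $f$. This gives a distribution $\mu_j$ on pairs $(s,u)$ with $s_k=j$, $u\in\Delta_k$ and $u_k=0$, such that
$$
s_i\le(m-s_k-1)\,u_i
\quad\text{and}\quad
\mathbb E\,\langle f(s),e_i-u\rangle\le0
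\qquad(i<k). \tag{1}
$$
Every mixture of the $\mu_j$ also satisfies (1). We use this freedom to handle the last class. Put $g_j=\mathbb E_{\mu_j}\langle f(s),e_k-u\rangle$, and choose a mixture $\mu$ and a number $r\in[0,1]$ as follows.

1. If $g_0\le0$, take $\mu=\mu_0$ and $r=0$.
2. Otherwise, if $g_n>0$, take $\mu=\mu_n$ and $r=1$.
3. Otherwise, some $j$ satisfies $g_{j-1}>0\ge g_j$. For the first such $j$, take
$$\mu=\frac{-g_j\,\mu_{j-1}+g_{j-1}\,\mu_j}{g_{j-1}-g_j},\qquad r=\frac jm .$$

Let $g=\mathbb E_\mu\langle f(s),e_k-u\rangle$. In the three cases we have $g\le0$, $g>0$ and $g=0$ respectively. Hence $(1-r)g\le0\le rg$ in every case.

Draw $(s,u)\sim\mu$ and output $(s,q)$, where $q=(1-r)u+re_k$. Then
$$
\begin{aligned}
\mathbb E\,\langle f(s),e_k-q\rangle&=(1-r)g\le0,\\
\mathbb E\,\langle f(s),e_i-q\rangle&=\mathbb E\,\langle f(s),e_i-u\rangle-rg\le0\qquad(i<k).
\end{aligned}
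$$

The pair is admissible. In case 2, $s=ne_k$ and $q=e_k$. In cases 1 and 3, $s_k\le mr\le s_k+1$. So $s_k\le mq_k$, and (1) gives $s_i\le m(1-r)u_i=mq_i$ for $i<k$.

By induction, each $s$ occurs in at most one output pair. Each call therefore spends $O(k)$ time per point of its grid, apart from its recursive calls. There are $k$ levels of recursion, and the grids at each level partition $G_{k,n}$. This gives the time bound. ∎

## 4. Proof of Theorem 1

### The algorithm

Let $L=\lceil8/\varepsilon\rceil\le9/\varepsilon$ and $n=(k-1)(L-1)$, so that $m=(k-1)L$. The grid has size
$$
N=|G_{k,n}|=\binom m{k-1}\le(\mathrm eL)^{k-1}\le(25/\varepsilon)^{k-1}.
$$
For an admissible pair, the probability vectors $s/n$ and $q$ both dominate $s/m$, which has total mass $1-1/L$. Therefore
$$
\|s/n-q\|_1\le2/L. \tag{2}
$$

Let $\phi(x,s)=(x,\mathbf 1_s)\in\mathbb R^{d+N}$, where $\mathbf 1_s\in\mathbb R^N$ is the indicator vector of $s$. The algorithm keeps one matrix, starting from $S_0=0\in\mathbb R^{k\times(d+N)}$.

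> **Round $t$.** Write $\pi_t(x)$ for the hedge of $s\mapsto S_{t-1}\phi(x,s)$.
>
> 1. On seeing $x_t$, draw $(s_t,q_t)\sim\pi_t(x_t)$ and forecast $p_t=s_t/n$.
> 2. On seeing $y_t$, set $S_t=S_{t-1}+Z_t$, where
> $$Z_t=\mathbb E_{(s,q)\sim\pi_t(x_t)}\bigl[(y_t-q)\,\phi(x_t,s)^{\top}\bigr].$$

In the statistical setting, run this on the sample and store $S_0,\dots,S_{T-1}$. On input $x$, the predictor picks $t\in\{1,\dots,T\}$ uniformly, draws $(s,q)\sim\pi_t(x)$, and returns $s/n$.

Listing the $N$ vectors $S_{t-1}\phi(x,s)$ takes time $O(dk+kN)$, as does updating and storing the matrix. The hedge takes time $O(k^2N)$. This proves the time bounds.

### Step 1: the sum stays small

By Lemma 2, whatever the label $y_t$ is,
$$
\langle S_{t-1},Z_t\rangle=\mathbb E_{\pi_t(x_t)}\langle S_{t-1}\phi(x_t,s),\,y_t-q\rangle\le0 .
$$
Also $\|Z_t\|\le2$, because $\|y-q\|_2$ and $\|\phi(x,s)\|_2$ are at most $\sqrt2$. Thus $\|S_t\|^2\le\|S_{t-1}\|^2+4$, and
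$$
\|S_T\|\le2\sqrt T. \tag{3}
$$

### Step 2: residuals bound the excess loss

Fix $\ell$ and $C$. Let $A\in[-1,1]^{k\times N}$ have columns $-a_\ell(s/n)$, and let $W=[\,C\mid A\,]$. Then $\|C\|^2\le k$ and $\|W\|^2\le k(N+1)$.

Take an admissible pair $(s,q)$, and write $p=s/n$, $a=a_\ell(p)$ and $c=Cx$. Note that $c-a=W\phi(x,s)$ and $\|c-a\|_\infty\le2$. Since $a$ is a best response, $\omega(a)-\omega(c)\le-\langle c-a,p\rangle$. Together with (2), this gives
$$
\ell(a,y)-\ell(c,y)\ \le\ \langle c-a,\,y-p\rangle\ \le\ \bigl\langle W,(y-q)\phi(x,s)^\top\bigr\rangle+\frac4L . \tag{4}
$$

Define
$$
R_t=\begin{cases}
(y_t-q_t)\,\phi(x_t,s_t)^\top&\text{in the online setting},\\[3pt]
\mathbb E_{(x,y)\sim\mathcal D}\,\mathbb E_{(s,q)\sim\pi_t(x)}\bigl[(y-q)\,\phi(x,s)^\top\bigr]&\text{in the statistical setting},
\end{cases}
$$
and let $M=\sum_{t\le T}(R_t-Z_t)$. Averaging (4) shows that, in either setting, the excess loss to be bounded is at most
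$$
\frac4L+\frac1T\sum_{t\le T}\langle W,R_t\rangle
=\frac4L+\frac{\langle W,S_T\rangle+\langle W,M\rangle}{T}. \tag{5}
$$

### Step 3: sampling error

We use Azuma's inequality in Euclidean space [KS, Pin], proved in the appendix. If $\xi_1,\dots,\xi_T$ are martingale differences with $\|\xi_t\|\le b$, and $\beta\in(0,1)$, then
$$
\Bigl\|\sum_{t\le T}\xi_t\Bigr\|\le b\sqrt{2T\ln(2/\beta)}\quad\text{with probability at least }1-\beta. \tag{6}
$$

The matrices $R_t-Z_t$ are martingale differences in both settings. Online, $Z_t$ is the mean of $R_t$ given the past and $(x_t,y_t)$. In the statistical setting, $R_t$ is the mean of $Z_t$ given the first $t-1$ examples.

Let $\Lambda=k\bigl(N+\ln(4/\delta)\bigr)$, and split $M=[\,M'\mid M''\,]$ after column $d$.

- The increments of $M'$ have norm at most $2\sqrt2\le4$. By (6) with $\beta=\delta/2$, every comparator satisfies $\langle C,M'\rangle\le\sqrt k\,\|M'\|\le4\sqrt{2T\Lambda}$.
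- For fixed $A\in\{-1,1\}^{k\times N}$, the increments of $\langle A,M''\rangle$ have absolute value at most $4$, since $\|y-q\|_1\le2$. Apply (6) with $\beta=2^{-kN}\delta/2$ to each such $A$. This gives $\langle A,M''\rangle\le4\sqrt{2T\Lambda}$ for all of them, and hence, by linearity, for all $A\in[-1,1]^{k\times N}$.

These bounds hold together with probability at least $1-\delta$. By (3) and Cauchy–Schwarz, we also have $\langle W,S_T\rangle\le2\sqrt{T\Lambda}$. Since $2+8\sqrt2<14$ and $T\ge784\Lambda/\varepsilon^2$, the quantity (5) is at most
$$
\frac4L+14\sqrt{\frac\Lambda T}\ \le\ \frac\varepsilon2+\frac\varepsilon2
$$
for all $\ell$ and $C$ simultaneously. This proves Theorem 1. ∎

## 5. General losses and comparators

This section is not needed for Theorem 1. It shows that Lemma 2 also gives the general reduction from omniprediction to online learning in [HTY, Corollaries 4 and 5].

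Allow any action set, any family of losses with values in $[-1,1]$ that admit best responses $a_\ell(p)\in\operatorname{argmin}_a\mathbb E_{y\sim p}\,\ell(a,y)$, and any family of comparators $c$. Put
$$v_\ell(a)=-\bigl(\ell(a,e_1),\dots,\ell(a,e_k)\bigr),\qquad\mathcal H=\{v_\ell\circ c\}_{\ell,c}.$$
Suppose a learner chooses a function $h_t$ from features to $[-1,1]^k$ before example $t$ arrives.

Keep $L$ and $N$ as above. Let $\eta=\sqrt{kN/(2T)}$ and $U_0=0\in\mathbb R^{k\times N}$. Forecast as before, but let $\pi_t(x)$ be the hedge of $s\mapsto h_t(x)+\eta U_{t-1}\mathbf 1_s$, and update
$$U_t=U_{t-1}+\mathbb E_{\pi_t(x_t)}\bigl[(y_t-q)\mathbf 1_s^\top\bigr].$$

Online, give the learner $(x_t,y_t-q_t)$ as feedback. In the statistical setting, give it the function $\rho_t(x,y)=y-\mathbb E_{\pi_t(x)}q$. Its regret $\mathrm{Reg}$ is, respectively,
$$
\sup_{h\in\mathcal H}\sum_t\langle h(x_t)-h_t(x_t),y_t-q_t\rangle
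\qquad\text{or}\qquad
\sup_{h\in\mathcal H}\sum_t\mathbb E_{\mathcal D}\langle h(x)-h_t(x),\rho_t(x,y)\rangle .
$$
Up to sign conventions, these are the regrets that [HTY] assume to be small.

> **Proposition 3.** In either setting, with probability at least $1-\delta$, the excess loss for all $\ell$ and $c$ is at most
> $$\frac4L+\frac{\mathrm{Reg}}T+13\sqrt{\frac{kN+\ln(2/\delta)}T}.$$

**Proof.** For $A\in[-1,1]^{k\times N}$, let
$$X_t(A)=\mathbb E_{\pi_t(x_t)}\langle h_t(x_t)+A\mathbf 1_s,\,y_t-q\rangle.$$
Lemma 2 gives $X_t(A)\le\langle A-\eta U_{t-1},U_t-U_{t-1}\rangle$. Since $\|U_t-U_{t-1}\|^2\le2$, summing yields
$$
\sum_tX_t(A)\le\langle A,U_T\rangle-\frac\eta2\|U_T\|^2+\eta T\le\frac{kN}{2\eta}+\eta T=\sqrt{2kNT}.
$$

Given $\ell$ and $c$, let $h=v_\ell\circ c$ and let $A$ have columns $-v_\ell(a_\ell(s/n))$. As in (4), the excess loss of $s/n$ is at most $\langle h(x)+A\mathbf 1_s,y-q\rangle+4/L$. Replacing $h$ by $h_t$ costs at most $\mathrm{Reg}$ in total. So the average excess loss is at most
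$$\frac4L+\frac{\mathrm{Reg}}T+\frac1T\sum_tY_t(A).$$
Here $Y_t(A)=\langle h_t(x_t)+A\mathbf 1_{s_t},y_t-q_t\rangle$ online, and $Y_t(A)=\mathbb E[X_t(A)\mid\text{past},h_t]$ in the statistical setting.

In both cases, the $Y_t(A)-X_t(A)$ are martingale differences, bounded by $8$ and affine in $A$. Apply (6) with $\beta=2^{-kN}\delta$ at each sign matrix. With probability at least $1-\delta$, their sum is then at most $8\sqrt{2T(kN+\ln(2/\delta))}$ for all $A$. Finally, $9\sqrt2<13$. ∎

Thus $k\cdot O(1/\varepsilon)^{k+1}+O(\varepsilon^{-2}\log(1/\delta))$ rounds give excess loss at most $\varepsilon+\mathrm{Reg}/T$.

## Appendix: proof of (6)

Let $B_t=\xi_1+\dots+\xi_t$ and $\lambda>0$. The function $v\mapsto\cosh(\lambda\sqrt v)$ is increasing and convex on $[0,\infty)$, because its power series has nonnegative coefficients.

Condition on the past and put $w=\|B_{t-1}\|$. Then
$$\|B_t\|^2\le w^2+2\langle B_{t-1},\xi_t\rangle+b^2 .$$
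The right side lies in $[(w-b)^2,(w+b)^2]$, and its conditional mean is the midpoint of this interval. By convexity,
$$
\mathbb E\bigl[\cosh(\lambda\|B_t\|)\mid\text{past}\bigr]
\le\frac{\cosh(\lambda(w-b))+\cosh(\lambda(w+b))}2
=\cosh(\lambda w)\cosh(\lambda b).
$$
Hence $\mathbb E\cosh(\lambda\|B_T\|)\le\exp(\lambda^2b^2T/2)$. Markov's inequality with $\lambda=z/(b^2T)$ gives $\Pr(\|B_T\|\ge z)\le2\exp\bigl(-z^2/(2b^2T)\bigr)$, which is (6). ∎

## References

- **[ABH]** J. Abernethy, P. Bartlett, E. Hazan. Blackwell approachability and no-regret learning are equivalent. COLT 2011.
- **[Bla]** D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* 6, 1956.
- **[DHIPT]** C. Dwork, C. Hays, N. Immorlica, J. C. Perdomo, P. Tankala. From fairness to infinity: outcome-indistinguishable (omni)prediction in evolving graphs. arXiv:2411.17582.
- **[FH]** D. Foster, S. Hart. Forecast hedging and calibration. *J. Political Economy* 129, 2021.
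- **[Fos]** D. Foster. A proof of calibration via Blackwell's approachability theorem. *Games and Economic Behavior* 29, 1999.
- **[FP1]** G. Farina, J. C. Perdomo. Defensive generation. arXiv:2602.21390.
- **[FP2]** G. Farina, J. C. Perdomo. An efficient black-box reduction from online learning to multicalibration, and a new route to Φ-regret minimization. arXiv:2604.19592.
- **[GHKRW]** P. Gopalan, L. Hu, M. P. Kim, O. Reingold, U. Wieder. Loss minimization through the lens of outcome indistinguishability. ITCS 2023.
- **[GKRSW]** P. Gopalan, A. T. Kalai, O. Reingold, V. Sharan, U. Wieder. Omnipredictors. ITCS 2022.
- **[HTY]** L. Hu, K. Tian, C. Yang. Simultaneous Blackwell approachability and applications to multiclass omniprediction. arXiv:2602.17577.
- **[KS]** O. Kallenberg, R. Sztencel. Some dimension-free features of vector-valued martingales. *Probab. Theory Related Fields* 88, 1991.
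- **[LRS]** J. Lu, A. Roth, M. Shi. Sample efficient omniprediction and downstream swap regret for non-linear losses. COLT 2025.
- **[MS]** S. Mannor, G. Stoltz. A geometric proof of calibration. arXiv:0912.3604.
- **[NRRX]** G. Noarov, R. Ramalingam, A. Roth, S. Xie. High-dimensional prediction for sequential decision making. ICML 2025.
- **[OKK]** P. Okoroafor, R. Kleinberg, M. P. Kim. Near-optimal algorithms for omniprediction. FOCS 2025.
- **[Per]** V. Perchet. Approachability, regret and calibration; implications and equivalences. arXiv:1301.2663.
- **[Pin]** I. Pinelis. Optimum bounds for the distributions of martingales in Banach spaces. *Ann. Probab.* 22, 1994.
- **[VTS]** V. Vovk, A. Takemura, G. Shafer. Defensive forecasting. AISTATS 2005.
- **[Z+]** B. H. Zhang, I. Anagnostides, E. Tewolde, R. E. Berker, G. Farina, V. Conitzer, T. Sandholm. Expected variational inequalities. ICML 2025.
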